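\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\pd}{\partial}

\begin{document}

\title{Long extensional waves in an elastic layer with non-symmetric free
surfaces: an Ostrovsky equation and its validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weakly nonlinear long extensional waves are considered in a hyperelastic layer
whose two traction-free surfaces need not be mirror images. The thickness
varies slowly by a finite amount, and the middle line may undulate on the scale
of the wavelength. The longitudinal strain is shown to obey an Ostrovsky
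equation with variable coefficients, whose nonlocal coefficient is half the mean
square of the scaled curvature. The reduction is proved from the full equations
of plane finite elasticity. For strains of order $\varepsilon$, every
finite-energy weak solution that satisfies the energy inequality and starts
within a relative distance $O(\varepsilon^{1/2})$ of the asymptotic wave stays
within such a distance over $O(\varepsilon^{-1})$ wavelengths. Neither symmetry
nor smoothness of the motion is required. For a straight middle line this
justifies the Korteweg--de Vries equation obtained formally by Demirci and
Uzunoglu. For undulations comparable in amplitude with the thickness, that
equation fails at leading order.
\end{abstract}

\noindent\textbf{Highlights}
\begin{itemize}
\item The mirror symmetry of the free surfaces and of the motion is removed.
\item An undulating middle line leads to a variable-coefficient Ostrovsky equation.
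\item An error bound is proved over the full nonlinear propagation distance.
\item The bound covers weak solutions and flexural perturbations.
\end{itemize}

\section{Introduction}

In a thin elastic waveguide, the steepening of a long strain pulse is opposed by
the dispersion due to lateral inertia. The resulting Korteweg--de Vries (KdV)
and Boussinesq models underlie the theory of strain solitary waves
\cite{Samsonov}. They have been derived by asymptotic expansion for uniform
layers \cite{Teymur} and rods \cite{GKS}, and carried to the next order in
\cite{GBK}. Demirci and Uzunoglu \cite{DU} recently obtained a KdV equation with
variable coefficients for a layer of slowly varying thickness. Their derivation
is formal, and both the layer and the motion are assumed symmetric about a middle
plane. Non-symmetric surfaces are left open there.

Without symmetry the middle line is curved, and extension is coupled to
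transverse motion. For a slender rod of constant curvature, the effect of this
coupling on nonlinear waves was studied by Rybak and Skrynnikov \cite{RS}, whose
work is the closest mechanical precedent of the present one. The coupling gives
a low-frequency dispersion of the kind introduced by Ostrovsky for rotating
fluids \cite{Ostrovsky}. Equations of this type also arise formally for rods on
elastic foundations and cylindrical shells \cite{ZB}, and for bonded bi-layers
\cite{KT}.

Error estimates are known for the KdV and Ostrovsky approximations of water waves
\cite{Craig,SW,Melinand}, and for the Ostrovsky approximation of a
one-dimensional Boussinesq-type model \cite{KMP}. For thin elastic bodies, the
rigorous dynamical results of \cite{AMM1,AMM2,AA} concern the bending regime, in
which the limit contains no extensional waves. We know of no published error
estimate connecting finite elasticity with a KdV or Ostrovsky equation in an
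irregular layer. A difficulty specific to solids is that a compressed layer can
buckle. If $\delta$ is the ratio of thickness to wavelength, a strain of order
$\delta^2$ allows a flexural growth rate of order $\delta^2$, whereas the wave has
to be followed for times of order $\delta^{-3}$.

The aim here is to find the evolution equation for non-symmetric layers and to
prove its validity. The proof uses the relative energy method \cite{Dafermos} and
the rigidity estimate of \cite{FJM}, for weak solutions of the kind considered in
\cite{AMM1}. Buckling is excluded by showing that the pulse outruns long flexural
waves. For this we use a moving weight, an idea due to Kato \cite{Kato} and
Alinhac \cite{Alinhac}. It is applied only to the low-frequency flexural part of
the error, because higher Lamb modes can travel faster than the pulse.

Section~\ref{sec:form} sets up the problem. The evolution equation is derived and
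interpreted in Section~\ref{sec:asym}, which ends with the main theorem. The
theorem is proved in Section~\ref{sec:valid}, and conclusions are drawn in
Section~\ref{sec:concl}. Two lemmas on the wave amplitude are proved in the
Appendices.

\section{Formulation of the problem}\label{sec:form}

The geometry and the material are described first. The class of motions is then
specified, and the equations are written in a frame that rotates with the layer.

\subsection{Geometry and scaling}

Lengths are measured in units of a reference half-thickness $h$, velocities in
units of the speed $c$ of long extensional plate waves, and stresses in units of
$\rho_0c^2$, where $\rho_0$ is the density. For a wavelength $L$ we put
$\delta=h/L$ and $\varepsilon=\delta^2$. The undeformed middle line has arc
length $s$, tangent angle $\alpha(s)$ and smooth curvature $\kappa=\alpha'$. The
slow variables are
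\[
x=\delta s,\qquad \tau=\delta t,\qquad \xi=\delta^2x,\qquad \eta=\tau-x .
\]
A particle is labelled by $s$ and by its normal distance $z$ from the middle
line, so that the layer is $\Omega=\{(s,z):|z|<P(\xi)\}$. The function $P$ is
bounded with all its derivatives, and $\inf P>0$. Two classes of middle lines are
considered.
\begin{itemize}
\item[(S)] \emph{Straight or slightly curved:}
$|\kappa|+|\kappa'|\le C_0\delta^4$. In this case we set $K=0$ and $\gamma=0$.
\item[(U)] \emph{Undulating:} $\kappa=\delta^2K(x,\xi)$, where $K$ is bounded
with all its derivatives, is $2\pi$-periodic in its first argument, and
\begin{equation}\label{gamma}
\gamma(\xi)=\frac1{4\pi}\int_0^{2\pi}K(x,\xi)^2\,dx>0 .
\end{equation}
\end{itemize}
The layer of \cite{DU} has $\kappa=0$. A middle line displaced by $O(h)$ on the
scale of $\xi$ has $\kappa=O(\delta^6)$ and belongs to (S). The choice
$K=K_0\sin x$ gives, to leading order, a sinusoidal middle line of amplitude
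$K_0h$, with $\gamma=K_0^2/4$. Self-contact is disregarded.

We write $m=1-\kappa z$ and $\ell=z\,\pd_sP/P=O(\delta^3)$. The area element is
$dA=m\,ds\,dz$. The mean of $f$ over $-P<z<P$ is $\bar f$, and
$\{f\}=f-\bar f$. The rotation through an angle $\theta$ is $R_\theta$, and
$J=R_{\pi/2}$. The $L^2$ norm over $\Omega$, or over $s\in\mathbb R$, is
$\|\cdot\|$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\delta$, on
$t$ or on the motion.

\subsection{Constitutive assumptions}

The motion is one of plane strain, with position $y(s,z,t)\in\mathbb R^2$. The
deformation gradient has the columns $F=(y_s/m,\,y_z)$. The strain energy $W$ is
frame-indifferent, isotropic and smooth near $SO(2)$, and
\begin{equation}\label{W}
W(I)=0,\qquad W(F)\gtrsim\dist^2(F,SO(2)),\qquad DW\text{ is globally Lipschitz}.
\end{equation}
The Lam\'e constants of $\CC=D^2W(I)$ satisfy $\mu>0$ and $3\lambda+2\mu>0$. Any
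smooth isotropic energy with a stress-free state and such constants, including
the third-order energy of \cite{DU}, satisfies \eqref{W} after a modification
outside a fixed neighbourhood of $SO(2)$.

In the present units $4\mu(\lambda+\mu)=\lambda+2\mu$, so that $\mu<1$. Put
$q=\lambda/(\lambda+2\mu)$ and $D=\operatorname{diag}(1,-q)$. The constant
$\Gamma$ is defined by the uniaxial response: with free surfaces, an extension
$e$ requires the nominal stress $e+\Gamma e^2+O(e^3)$.

\subsection{Admissible motions and the rotating frame}

The balance of momentum and the traction-free conditions are
\begin{equation}\label{motion}
m\,y_{tt}=\pd_s(Te_1)+\pd_z(mTe_2)\ \text{ in }\Omega,\qquad
mTe_2=\ell\,Te_1\ \text{ on }z=\pm P,
\end{equation}
with $T=DW(F)+T_d$. Finite elasticity corresponds to $T_d=0$; the small extra
stress $T_d$ is allowed so that regularised problems are covered too. Fix
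$\xi_0>0$ and let $t_*=\xi_0\delta^{-3}$. A motion on $[0,t_*]$ is called
\emph{admissible} if $y(t)\in H^1_{\rm loc}$, the velocity $y_t$ is weakly
continuous in $L^2$, equation \eqref{motion} holds weakly with test functions
unrestricted on the boundary, and
\[
E(t):=\int\Bigl(\tfrac12|y_t|^2+W(F)\Bigr)dA\le E(0)\le C_0\delta^3,\qquad
\int_0^{t_*}\|T_d\|^2dt\le C_0\delta^8 .
\]

For $T_d=0$ this class contains all weak solutions of the stated energy that obey
the energy inequality; their existence is not addressed here. For an artificial
viscosity $T_d=\mu_0F_t$ with any $0<\mu_0\le\delta^5$, admissible motions exist
for all data of that energy. Indeed, $y_t$ then solves a heat equation with a
source in divergence form that is a Lipschitz function of $\int_0^t\nabla y_t$.
The contraction principle in $L^2_tH^1$ applies on time steps of fixed length,
and the energy identity gives $\int\|T_d\|^2dt\le\mu_0E(0)$.

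We use the following rigidity theorem \cite{FJM}. For every $H^1$ map $y$ of a
bounded Lipschitz domain there is a constant rotation $R_0$ with
\begin{equation}\label{FJM}
\|\nabla y-R_0\|_{L^2}\le C\|\dist(\nabla y,SO(2))\|_{L^2},
\end{equation}
and $C$ is uniform over uniformly bi-Lipschitz equivalent domains.

Fix $\rho\in C_c^\infty(-1,1)$ with unit integral, and define by convolution in
$s$
\[
\mathbf t=\rho*(R_\alpha^T\pd_s\bar y),\qquad
\vartheta=\alpha+\arg\mathbf t,\qquad R=R_\vartheta,\qquad
\chi=\vartheta_s-\kappa .
\]
Thus $\vartheta$ is the local direction of the deformed layer and $\chi$ is its
change of curvature. Set
\[
V=R^Ty_t,\qquad G=R^TF-I,\qquad S=R^TT .
\]
Applying \eqref{FJM} on pieces of unit length gives
$|\mathbf t|=1+O(\delta^{3/2})$ and $G,\chi\in L^2$; this is the calculation in
Lemma~\ref{lem:coer} below with $\sigma=0$ and $G^a=0$. Hence $\vartheta$ is well
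defined, smooth in $s$ and Lipschitz in $t$.

For a matrix $A$ write $\hat A=(Ae_1,mAe_2)$ and $\check A=(mAe_1,Ae_2)$. Let
$\nabla_0$ and $\dv_0$ be the flat operators in $(s,z)$, and let
\[
\nabla_\kappa w=\bigl(m^{-1}(w_s+\kappa Jw),\,w_z\bigr),\qquad
\dv_\kappa A=m^{-1}(\dv_0\hat A+\kappa JAe_1).
\]
In the rotating frame the equations become
\begin{equation}\label{rot}
V_t=\dv_\kappa S+\frac{\chi}{m}JSe_1-\vartheta_tJV,\qquad
G_t=\nabla_\kappa V+\frac{\chi}{m}JV\otimes e_1-\vartheta_tJ(I+G).
\end{equation}
The first may be tested with any $H^1$ field, and the second with any
traction-free $L^2$ field whose divergence is in $L^2$.

\section{Asymptotic analysis}\label{sec:asym}

An approximate velocity and stress are first expressed through one scalar
function, the mean axial stress. The remaining condition on this function yields
the evolution equation, whose validity is then stated.

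\subsection{Cross-sectional structure}\label{sec:cross}

We write $f=O_*(\delta^k)$ if $|f|\lesssim\delta^k$ and
$\int_0^{t_*}\|f\|^2dt\lesssim\delta^{2k-4}$. This is the size of a pulse of
height $\delta^k$ and length $\delta^{-1}$. The symbol $\pd^{-1}$ denotes the
Fourier multiplier $1/(i\omega)$ in $\tau$, or equivalently in $\eta$.
Derivatives in $x$ include the dependence through $\xi$.

For a function $n(x,\tau)$, put
\begin{align*}
a&=P^{-1}\pd^{-1}(Pn)_x, &
a_1&=q\bigl(\tfrac12z^2-\tfrac16P^2\bigr)n_{x\tau}-z(b_x+Ka),\\
b&=K\pd^{-1}n, &
\theta_1&=\pd^{-1}\bigl(\{a_{1,x}\}+Kz(a_x+qn_\tau)\bigr)+q\{\theta_2\},\\
\theta_2&=\tfrac12q(P^2-z^2)n_{\tau\tau}, &
\theta_3&=\int_{-P}^z\{a_{1,\tau}-\theta_{1,x}-Kzn_x\}\,dz .
\end{align*}
It is assumed, and verified in Lemma~\ref{lem:n}, that
\begin{equation}\label{nb}
n,\ a\text{ and, in case (U), }\pd^{-2}n\text{ are }O_*(1)
\text{ with all their derivatives in }(x,\tau).
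\end{equation}
All six functions above then have the same property. Define the symmetric stress
\[
\Theta_{11}=\delta^2n+\delta^4\theta_1,\qquad
\Theta_{12}=\frac{\ell}{m}\Theta_{11}+\delta^5\theta_3,\qquad
\Theta_{22}=\frac{\ell}{m}\Theta_{12}+\delta^4\theta_2 .
\]
It is exactly traction-free, since $\theta_2=\theta_3=0$ on $z=\pm P$. By
isotropy and the inverse function theorem, there is a small symmetric $G^a$,
commuting with $\Theta$, such that $DW(I+G^a)=\Theta$. It satisfies
\[
G^a_{11}=\Theta_{11}-q\Theta_{22}-\Gamma\Theta_{11}^2+O_*(\delta^6),\quad
G^a_{22}=-q\delta^2n+O_*(\delta^4),\quad G^a_{12}=O_*(\delta^5),
\]
and these expansions may be differentiated. The approximate velocity is
\[
w_1=\delta^2a+\delta^4a_1,\qquad
w_2=\delta^3b+\int_0^z\pd_tG^a_{22}\,dz=\delta^3(b-qzn_\tau)+O_*(\delta^5).
\]

Define a vector $r_1$, a symmetric matrix $r_2$ and a scalar $r_0$ by
\begin{equation}\label{res}
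\dv_\kappa\Theta=w_t+r_1,\qquad \nabla_\kappa w=G^a_t+r_2+r_0J .
\end{equation}
Then $(r_2)_{22}=0$, and substitution gives, up to $O_*(\delta^6)$,
\begin{align*}
(r_1)_1&=\delta^3\bigl(P^{-1}(Pn)_x-a_\tau\bigr)
 +\delta^5(\theta_{1,x}+\theta_{3,z}+Kzn_x-a_{1,\tau}),\\
(r_1)_2&=\delta^4(\theta_{2,z}+Kn-b_\tau+qzn_{\tau\tau}),\\
2(r_2)_{12}&=\delta^4(a_{1,z}+b_x-qzn_{x\tau}+Ka),\\
(r_2)_{11}&=\delta^3(a_x-n_\tau)+\delta^5\bigl[a_{1,x}+Kz(a_x+qn_\tau)-Kb
 -(\theta_1-q\theta_2-\Gamma n^2)_\tau\bigr].
\end{align*}
The means of $a_1$ and $\theta_1$ vanish, so the means of their $x$-derivatives
are $O_*(\delta^2)$. Also $\bar\theta_2=qP^2n_{\tau\tau}/3$. The definitions
therefore give
\begin{equation}\label{res2}
r_0=O_*(\delta^4),\qquad r_1=O_*(\delta^6),\qquad
r_2=-\delta^3\mathcal R[n]\,e_1\otimes e_1+O_*(\delta^6),
\end{equation}
where
\[
\mathcal R[n]=n_\tau-a_x+\delta^2\Bigl(K^2\pd^{-1}n-\Gamma(n^2)_\tau
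-\tfrac13q^2P^2n_{\tau\tau\tau}\Bigr).
\]

\subsection{Variable-coefficient Ostrovsky equation}

For a wave travelling to the right take $n=-\phi(\eta,\xi)$, so that $\phi>0$
means compression. With $u=\phi_\xi+P'\phi/P$ we have
$a=\phi-\delta^2\pd^{-1}u$, and
\begin{equation}\label{Rphi}
\mathcal R[-\phi]=-2\delta^2\mathcal O[\phi]
-\delta^2(K^2-2\gamma)\pd^{-1}\phi+\delta^4\pd^{-1}u_\xi ,
\end{equation}
where $\mathcal O$ is defined below. The factor $K^2-2\gamma$ has zero mean over
a period. Removal of the remaining term of order $\delta^2$ gives
\begin{equation}\label{Ost}
\mathcal O[\phi]:=\phi_\xi+\frac{P'}{2P}\phi+\Gamma\phi\phi_\eta
-\frac{q^2P^2}{6}\phi_{\eta\eta\eta}+\gamma(\xi)\,\pd^{-1}\phi=0 .
\end{equation}

\medskip\noindent\emph{Local terms.}
For $\gamma=0$, equation \eqref{Ost} is exactly the KdV equation of \cite{DU}.
Since $\pd^{-1}$ is skew-adjoint, the energy flux $\int P\phi^2d\eta$ is
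conserved for every $\gamma$.

\medskip\noindent\emph{Curvature term.}
An axial force in a curved layer accelerates it transversely, $b_\tau=Kn$, and the
transverse velocity changes the axial strain at a rate proportional to $-Kb$.
The curvature enters twice, so its effect survives averaging even when its mean
is zero.

\medskip\noindent\emph{Dispersion.}
For constant $P$ and $\gamma$, a linear wave $e^{i(\omega\tau-kx)}$ has
$k=\omega+\delta^2(q^2P^2\omega^3/6-\gamma/\omega)$. If $q\ne0$ and $\gamma>0$,
every speed near $c$ is the phase speed of a linear wave. With these signs the
Ostrovsky equation is known to have no smooth solitary waves \cite{Leonov,GS}.
The strain solitary waves of the straight layer thus have no steady counterpart
in the model for the undulating one.

\subsection{Main result}

Let $\xi_1>\xi_0$, and let $\phi$ solve \eqref{Ost} for $|\xi|\le\xi_1$,
continuously in $\xi$ with values in every $H^k(\mathbb R_\eta)$. In case (S),
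$\phi(\cdot,0)$ may be any Schwartz function. In case (U) it is the second
derivative of a Schwartz function; such data are dense in $L^2$. The usual energy
method gives a solution on some interval, and any interval of smooth existence
may be used. Extend $\phi$ by zero for $|\xi|>\xi_1$, evaluate it at
$(\delta(t-s),\delta^3s)$, and put
\[
\Delta(t)=\|V-\delta^2\phi\,e_1\|+\|G+\delta^2\phi\,D\| .
\]

\begin{theorem}\label{thm}
Assume {\rm(S)} or {\rm(U)}. For every $C_0$ there are $\delta_0>0$ and $C$ such
that, for $0<\delta\le\delta_0$, every admissible motion with
$\Delta(0)\le C_0\delta^{5/2}$ satisfies
\begin{equation}\label{main}
\Delta(t)\le C\delta^{5/2}\qquad\text{for }0\le t\le\xi_0\delta^{-3}.
\end{equation}
\end{theorem}

The wave itself has norm of order $\delta^{3/2}$, so the relative error is
$O(\delta)=O(\varepsilon^{1/2})$. Since $F\mapsto\sqrt{F^TF}$ is Lipschitz, the
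same bound holds for $\sqrt{F^TF}-I+\delta^2\phi D$, which does not involve the
rotating frame.

The nonlocal term cannot be dropped. In case (U), let $\phi\not\equiv0$ and let
$\phi^0$ solve the KdV equation of \cite{DU} with the same datum. Then
$\phi-\phi^0=-\gamma(0)\,\xi\,\pd^{-1}\phi(\cdot,0)+o(\xi)$ in $L^2$. By
\eqref{main}, the relative error of $\phi^0$ at time $\xi\delta^{-3}$ stays away
from zero as $\delta\to0$, for each small $\xi>0$.

\section{Validity of the evolution equation}\label{sec:valid}

The approximate solution is completed first. The relative energy is then shown to
grow at the admissible rate $\delta^3$, apart from one term that couples the pulse
to bending. This term is controlled by a local decay estimate for flexural waves.

\subsection{Approximate solution}

The following two lemmas are proved in the Appendices. A hat on $\phi$ denotes
its Fourier transform in $\eta$, and $\langle\eta\rangle=(1+\eta^2)^{1/2}$.

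\begin{lemma}\label{lem:phi}
Uniformly for $|\xi|\le\xi_1$:
\begin{itemize}
\item[(i)] $\langle\eta\rangle\pd_\eta^j\phi$ is bounded in $L^2$ for every $j$;
\item[(ii)] for $i\le2$, $\pd_\xi^i\hat\phi$ is bounded and rapidly decreasing in
$\omega$, and in case {\rm(U)} $|\pd_\xi^i\hat\phi|\lesssim|\omega|^{2-i}$;
\item[(iii)] $|\phi|+|\phi_\eta|\lesssim g(\eta)$ for a bounded, integrable
$g>0$ with $|g'|\le g$.
\end{itemize}
\end{lemma}

Choose $\zeta\in C_c^\infty(-\xi_1,\xi_1)$ equal to $1$ on a neighbourhood of
$[0,\xi_0]$.

\begin{lemma}\label{lem:n}
There is a smooth $n$, supported in $|\xi|<\xi_1$, which satisfies \eqref{nb} and
$\mathcal R[n]=O_*(\delta^3)$. At each time, $n+\zeta\phi$ and $a-\zeta\phi$ are
$O(\delta)$ in $L^\infty\cap L^2(dx)$. The first derivatives of $n$ and $a$, and
in case {\rm(U)} $\pd^{-1}n$, are $O(1)$ in $L^2(dx)$.
\end{lemma}

Use this $n$ in Section~\ref{sec:cross}, and set $\sigma=-\delta^2\zeta\phi$ and
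$g=g(\delta(t-s))$. If $f$ and $f_\tau$ are $O_*(\delta^4)$, Sobolev's inequality
in $\tau$ gives $\|f\|\lesssim\delta^{5/2}$ at each time. Consequently
\begin{gather}
w+\sigma e_1,\ \ \Theta-\sigma e_1\otimes e_1,\ \ G^a-\sigma D,\ \
\nabla_\kappa w,\ \ \sigma_s
\quad\text{are }O(\delta^3)\text{ in }L^\infty,\ O(\delta^{5/2})\text{ in }L^2,
\label{P1}\\
|G^a_t|\lesssim\delta^3,\qquad
|\pd_zG^a_{11}|+|G^a_{12}|+|\pd_s\bar w_2|\lesssim\delta^4,\label{P2}\\
|\sigma|\lesssim\delta^2g,\qquad|\sigma_t|\lesssim\delta^3g,\qquad
|\sigma_s|\lesssim\delta^3g+\delta^5 .\label{P3}
\end{gather}
By \eqref{res2}, the total residual satisfies
\begin{equation}\label{P4}
r:=\delta^2\|r_0\|+\|r_1\|+\|r_2\|+\|T_d\|,\qquad
\int_0^{t_*}r^2dt\lesssim\delta^8 .
\end{equation}

Where $\zeta\ne1$ we have $|\eta|\gtrsim\delta^{-2}$ for $0\le t\le t_*$. By
Lemma~\ref{lem:phi}(i), replacing $\phi$ by $\zeta\phi$ therefore changes $\Delta$
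by $O(\delta^{5/2})$. In particular, the data
\[
y=\int_0^s(1+\sigma)R_\alpha e_1\,ds+z(1-q\sigma)R_\alpha e_2,\qquad
y_t=-\sigma R_\alpha e_1\qquad(t=0),
\]
for which $\vartheta=\alpha$, meet the initial hypotheses of Theorem~\ref{thm}
when $C_0$ is large.

\subsection{Relative energy}

Let $p=V-w$, $H=G-G^a$ and $\Sigma=DW(I+G)-\Theta$. Taylor's formula for small
$H$, and the Lipschitz bound otherwise, give
\begin{equation}\label{taylor}
|\Sigma|\lesssim|H|,\qquad|\Sigma-D^2W(I+G^a)H|\lesssim|H|^2,\qquad
|\Sigma-\CC H|\lesssim\delta^2|H|+|H|^2 .
\end{equation}
With a large constant $C_1$, define
\[
\E=C_1\delta^5+E(0)-E(t)
+\int\Bigl(\tfrac12|p|^2+W(I+G)-W(I+G^a)-\Theta:H\Bigr)dA .
\]
The terms nonlinear in $(V,G)$ cancel against $E(t)$. By \eqref{rot}, $\E$ is
therefore absolutely continuous even for a weak solution. The hypothesis on
$\Delta(0)$ gives $\E(0)\lesssim\delta^5$.

\begin{lemma}\label{lem:coer}
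$\delta^5+\|p\|^2+\|H\|^2+\|\chi\|^2+\|\chi\|_\infty^2\lesssim\E$, and
$|\mathbf t|=1+O(\delta^2+\E^{1/2})$.
\end{lemma}

\begin{proof}
At fixed $H$, the derivative of $W(I+G^a+H)-W(I+G^a)-DW(I+G^a):H$ with respect to
$G^a$ is $O(|H|^2)$ by \eqref{taylor}. This expression thus equals
$W(I+H)+O(\delta^2|H|^2)$.

For an integer $s_0$, consider the piece $|s-s_0|<2$, with axes chosen so that
$\alpha(s_0)=0$. Let $A=I+\sigma(s_0)D$, and let $\iota(s_0)$ be the $L^2$ norm on
this piece of
\[
\dist(I+H,SO(2))+\delta^2|H|+|G^a-\sigma(s_0)D|+\delta^2|\sigma(s_0)| .
\]
The Cartesian gradient of $y$ is $FR_\alpha^T$. Since $\alpha=O(\delta^2)$ on the
piece,
\[
FR_\alpha^TA^{-1}=R(I+H)R_\alpha^T+O(\iota)\quad\text{in }L^2 .
\]
By \eqref{FJM}, applied to $y\circ A^{-1}$, there is a constant rotation $R_0$
with $R(I+H)=R_0R_\alpha+O(\iota)$. Hence $R_\alpha^TF=R_0A+O(\iota)$.

Now $\pd_s\bar y=\overline{mFe_1+\ell Fe_2}$, with $\bar m=1$ and $\bar\ell=0$. It
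follows that, uniformly for $|s-s_0|\le1$,
\[
\mathbf t=(1+\sigma(s_0))R_0e_1+O(\iota),\qquad \mathbf t_s=O(\iota).
\]
On this interval $\chi$ and $R-R_0R_\alpha$ are therefore $O(\iota)$, and so is
the $L^2$ norm of $H$. By \eqref{W} and \eqref{P1},
\[
\sum_{s_0}\iota(s_0)^2\lesssim\int W(I+H)\,dA+\delta^4\|H\|^2+\delta^5 .
\]
Summing over $s_0$ and absorbing the small multiples of $\|H\|^2$ proves the
lemma.
\end{proof}

From now on we work on a time interval on which
\begin{equation}\label{boot}
\E\le\delta^4 .
\end{equation}
Then $|\chi|\lesssim\delta^2$. We have
$\mathbf t_t=\rho'*(R_{\vartheta-\alpha}\bar V)
+\rho*(\kappa JR_{\vartheta-\alpha}\bar V)$, and $\vartheta-\alpha$ varies by
$O(\delta^2)$ over a unit length. Hence
\begin{equation}\label{thetat}
\vartheta_t=\rho'*\bar V_2+O\bigl(\delta^2\,\mathbf 1_{(-1,1)}*|\bar V|\bigr),
\qquad\|\vartheta_t\|+\|\vartheta_t\|_\infty\lesssim\E^{1/2}.
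\end{equation}

Test \eqref{rot} with $w$ and $\Theta$. Using \eqref{res}, the identity
$\int(\Theta:\nabla_\kappa w+w\cdot\dv_\kappa\Theta)\,dA=0$, and
$(I+G^a):J\Theta=0$, we obtain
\begin{align*}
\E'={}&\int\Bigl[p\cdot r_1+\Sigma:(r_2+r_0J)
+G^a_t:\bigl(\Sigma-D^2W(I+G^a)H\bigr)\Bigr]dA+O(\|T_d\|\E^{1/2})\\
&+\int\Bigl[\frac\chi m(\Sigma e_1\cdot Jw+p\cdot J\Theta e_1)
-\vartheta_t(p\cdot Jw+H:J\Theta)\Bigr]dA .
\end{align*}
The first line is $O(\delta^3\E+r\E^{1/2})$ by \eqref{P2}, \eqref{taylor} and
$\CC H:J=0$. For the second, introduce the sectional quantities
\[
B=\overline{mp_2},\quad Q=\overline{\Sigma_{21}},\quad
M=\overline{z\Sigma_{11}},\quad N=\overline{zmp_1},\quad
U=(R^T\pd_s\bar y)_2=\overline{mG_{21}+\ell G_{22}} .
\]
Each is $O(\E^{1/2})$ in $L^2$. With $\varsigma=2P\sigma$, the bounds
\eqref{P1}--\eqref{P3} give
\begin{equation}\label{dE}
\E'=\mathcal T+O(\delta^3\E+r\E^{1/2}),\qquad
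\mathcal T=\int\varsigma\bigl[\chi(B-Q)+\vartheta_t(B-U)\bigr]ds .
\end{equation}
The term $\mathcal T$ is the coupling responsible for buckling. Its direct bound
$O(\delta^2\E)$ is too large by a factor $\delta^{-1}$.

\subsection{Local decay of flexural waves}

Let $\mathcal H$ be the space of pairs $X=(X_1,X_2)$ of a vector field and a
symmetric matrix field, with squared norm
$\int_\Omega(|X_1|^2+\CC X_2:X_2)\,ds\,dz$. Define
\[
\A X=(\dv_0\CC X_2,\ \sym\nabla_0X_1)
\]
for $X_1\in H^1$ and $\dv_0\CC X_2\in L^2$ with zero normal trace of $\CC X_2$.
This is the generator of linear elasticity in the straightened layer. It is
skew-adjoint by Korn's inequality. Korn's inequality and elliptic regularity for
the traction problem, used on pieces of unit length, give uniformly in $\delta$
\[
\|\nabla_0X_1\|+\|\nabla_0X_1\|_\infty\lesssim\|X_1\|_{H^3}
\lesssim\|X\|+\|\A^3X\| .
\]

Subtracting \eqref{res} from \eqref{rot} gives
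\begin{equation}\label{err}
(mp)_t=\dv_0(\hat\Sigma+R^T\hat T_d)+f,\qquad
\pd_t\sym\check H=\sym\nabla_0p+\tilde f .
\end{equation}
Apart from residuals, each term of $f$ and $\tilde f$ is one of $p$, $H$,
$\Sigma$, $\chi$, $\vartheta_t$, $T_d$ times a factor that is $O(\delta^2)$ under
\eqref{boot}. The term $\vartheta_tJ$ drops out of the symmetric part. Thus
$\|f\|+\|\tilde f\|\lesssim\delta^2\E^{1/2}+r$. For $Z=(mp,\sym\check H)$ it
follows from \eqref{taylor} and $\|H\|^2\lesssim\delta^2\E^{1/2}$ that
\begin{equation}\label{Zeq}
\Bigl|\frac d{dt}\langle Z,X\rangle+\langle Z,\A X\rangle\Bigr|
\lesssim(\delta^2\E^{1/2}+r)\bigl(\|X\|+\|\A^3X\|\bigr).
\end{equation}

The operator $\A$ commutes with reflection in $z=0$. Let $Z_-$ be the flexural
part of $Z$, for which the axial velocity and the diagonal strains are odd in $z$
and the other components are even. Put
\[
\nu=\delta^{1/2},\qquad Z^\flat=(v,e)=\nu(\nu+\A)^{-1}(1+\A)^{-2}Z_- .
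\]
The spectral theorem and \eqref{Zeq} give, in $\mathcal H$ and for $j=1,2$,
\begin{equation}\label{flat}
\|Z^\flat\|\lesssim\E^{1/2},\qquad\|\A^jZ^\flat\|\lesssim\nu\E^{1/2},\qquad
Z^\flat_t=\A Z^\flat+O(\delta^2\E^{1/2}+r).
\end{equation}
Let $\|\cdot\|_g$ denote a norm with the additional weight $g$ in the integral,
and set
\[
\D=\|Z^\flat\|_g^2+\delta\E .
\]
With $Z^\sharp=[(1+\A)^2+\nu(2+\A)]Z^\flat$, we have
\begin{equation}\label{split}
Z_-=Z^\flat+\nu^{-1}\A Z^\sharp,\qquad\|Z^\sharp\|_g\lesssim\D^{1/2}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\Upsilon=\int_{\delta(t-s)}^\infty g(\eta)\,d\eta$ and
$\mathcal G=\frac12\langle\Upsilon Z^\flat,Z^\flat\rangle$. Then
$0\le\mathcal G\lesssim\E$, and for some $c_1>0$
\[
\mathcal G'\le-c_1\delta\|Z^\flat\|_g^2+C(\delta^2\E+r\E^{1/2}).
\]
\end{lemma}

\begin{proof}
The weight $\Upsilon$ is bounded, and $\Upsilon_s=-\Upsilon_t=\delta g$. By
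\eqref{flat} and an integration by parts,
\[
\mathcal G'=-\frac\delta2\|Z^\flat\|_g^2
-\delta\int g\bigl[(\CC e)_{11}v_1+(\CC e)_{21}v_2\bigr]ds\,dz
+O(\delta^2\E+r\E^{1/2}).
\]
The shear flux satisfies
$|(\CC e)_{21}v_2|\le\frac12\sqrt\mu\,(|v|^2+\CC e:e)$, and $\sqrt\mu<1$.

For the other flux, consider a piece of length $l\ge1$. By Korn's inequality, a
field $v$ differs in $H^1$ from an infinitesimal rigid motion by at most
$C_l\|\sym\nabla_0v\|$. The gradient of a rigid motion has norm at most $C/l$ times
that of the motion. Summation over pieces gives, for every $\epsilon_1>0$,
\[
\|\nabla_0v\|\le\epsilon_1\|v\|+C_{\epsilon_1}\|\sym\nabla_0v\| .
\]
Apply this to $g^{1/2}v$. Since $v_1$ is odd in $z$, Poincar\'e's inequality and
\eqref{flat} yield
\[
\|v_1\|_g\lesssim\|\pd_z(g^{1/2}v)\|
\le\epsilon_1\|v\|_g+C_{\epsilon_1}\nu\E^{1/2}.
\]
A small fixed $\epsilon_1$ and Young's inequality complete the proof.
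\end{proof}

\subsection{Coupling of the pulse with bending}

\begin{lemma}\label{lem:T}
There is an absolutely continuous $\mathcal C(t)$ with
$|\mathcal C|\lesssim\delta\E$ and
$\mathcal T=\mathcal C'+O(\delta^2\D+r\E^{1/2})$.
\end{lemma}

\begin{proof}
We use repeatedly that $\E^{1/2}\le\nu^{-1}\D^{1/2}$. Also, a function bounded by
$C\delta^4$ has weighted norm
$O(\delta^{7/2})=O(\delta\E^{1/2})=O(\nu\D^{1/2})$.

\smallskip\noindent\emph{Sectional balances.}
Write $\doteq$ for equality up to $f_0+\pd_sf_1$, where
$\|f_0\|_g\lesssim\nu\D^{1/2}+r$ and $\|f_1\|\lesssim\delta^2\E^{1/2}+r$. Then
\begin{equation}\label{bal}
B_t\doteq Q_s,\qquad N_t\doteq M_s-Q+O\bigl(\overline{|H|^2}\bigr),\qquad
U_t\doteq B_s-\vartheta_t .
\end{equation}
The first two relations follow by integrating the first equation of \eqref{err}
over the section against $e_2$ and $ze_1$, and estimating
$\Sigma_{12}-\Sigma_{21}$ by \eqref{taylor}. The third follows from \eqref{P2} and
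the exact identity
$U_t=\pd_s\bar V_2+\vartheta_s\bar V_1-\vartheta_t(R^T\pd_s\bar y)_1$.

\smallskip\noindent\emph{Smoothed velocity and curvature.}
Let $\Lambda=\nu(\nu+\pd_s)^{-1}$, the convolution with
$\nu e^{-\nu s}\mathbf 1_{s>0}$. Since $|g_s|\le\delta g$, both $\Lambda$ and
$\nu^{-1}\pd_s\Lambda=1-\Lambda$ are uniformly bounded in the plain and weighted
norms. We claim that
\begin{equation}\label{slow}
\|\Lambda B\|_g+\|\Lambda\chi\|_g\lesssim\D^{1/2}.
\end{equation}

The first component of $y_{sz}=y_{zs}$ in the rotating frame reads
\[
\chi=-\pd_z(mG_{11})+\pd_sG_{12}-\vartheta_sG_{22}.
\]
Integrate it against a smooth even function $\beta(z)$ of unit integral, supported
in $|z|<\inf P$. By \eqref{P2},
\[
\chi=k+\pd_s\int\beta G_{12}\,dz+O(\nu\D^{1/2})\ \text{ in }\|\cdot\|_g,\qquad
k=\int\beta'mH_{11}\,dz .
\]
After application of $\Lambda$, the middle term is $O(\nu\E^{1/2})=O(\D^{1/2})$.
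Both $B$ and $k$ are sectional linear functionals of $Z$ that depend only on
$Z_-$. For $X$ in the domain of $\A$,
\[
2P\,B(\A X)=\pd_s\int(\CC X_2)_{21}\,dz,\qquad
k(\A X)=\pd_s\int\beta'(X_1)_1\,dz .
\]
The factor $\nu^{-1}$ in \eqref{split} is therefore cancelled by
$\Lambda\pd_s=O(\nu)$, and \eqref{slow} follows.

\smallskip\noindent\emph{Correction of the energy.}
Put
\[
\tilde\chi=\Lambda^2\chi,\qquad\Psi=\Lambda^2\vartheta_t,\qquad
d=\nu^{-1}(\Lambda+\Lambda^2)\chi .
\]
Since $\chi_t=\pd_s\vartheta_t$, we have $d_s=\chi-\tilde\chi$,
$d_t=\vartheta_t-\Psi$ and $\tilde\chi_t=\Psi_s$. By \eqref{thetat} and
\eqref{P2}, $\|\vartheta_t-\rho*B_s\|_g\lesssim\nu\D^{1/2}$. Hence \eqref{slow}
gives
\begin{equation}\label{sizes}
\|(\Psi,\tilde\chi_s,\tilde\chi_t)\|_g\lesssim\nu\D^{1/2},\quad
\|\tilde\chi\|_g\lesssim\D^{1/2},\quad
\|(d,B,Q,M,N,U)\|_g\lesssim\nu^{-1}\D^{1/2}.
\end{equation}
Expanding the derivatives and using \eqref{bal}, we find
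\begin{align}
\chi(B-Q)+\vartheta_t(B-U)={}&\pd_t\bigl[d(B-U-\tfrac12d)\bigr]
+\pd_s\bigl[d(B-Q)\bigr]\nonumber\\
&+\Psi(B-U-d)+\tilde\chi(N_t-M_s)+\tilde\chi B,\label{ident}
\end{align}
up to the remainders of \eqref{bal} multiplied by $d$ or $\tilde\chi$. Define
\[
\mathcal C=\int\varsigma\bigl[d(B-U-\tfrac12d)+\tilde\chi N\bigr]ds .
\]
Since $\|d\|\lesssim\nu^{-1}\E^{1/2}$, we have $|\mathcal C|\lesssim\delta\E$.

Multiply \eqref{ident} by $\varsigma$ and integrate by parts. By \eqref{P3} and
\eqref{sizes}, the terms of $\mathcal T-\mathcal C'$ are bounded as follows.
\begin{itemize}
\item Terms with a derivative on $\varsigma$ are
$O(\delta^3\nu^{-2}\D+\delta^4\E)$.
\item The terms $\varsigma\Psi(B-U-d)$, $\varsigma\tilde\chi_tN$ and
$\varsigma\tilde\chi_sM$ contribute $O(\delta^2\D)$.
\item Since $B=\Lambda B+\nu^{-1}\pd_s\Lambda B$,
\[
\int\varsigma\tilde\chi B\,ds
=\int\bigl[\varsigma\tilde\chi-\nu^{-1}(\varsigma\tilde\chi)_s\bigr]\Lambda B\,ds
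=O(\delta^2\D).
\]
\item The remainders $f_0$ contribute $O(\delta^2\D+r\E^{1/2})$.
\item The remainders $\pd_sf_1$ contribute $O(\delta^4\E+r\E^{1/2})$, because
$\|(\varsigma d)_s\|+\|(\varsigma\tilde\chi)_s\|\lesssim\delta^2\E^{1/2}$.
\item The quadratic remainder in \eqref{bal} is multiplied only by $\tilde\chi$,
and contributes $O(\delta^2\|\chi\|_\infty\E)=O(\delta^4\E)$.
\end{itemize}
As $\delta\E\le\D$, all of these have the required size.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Let $\mathcal F=\E-\mathcal C+C_2\delta\mathcal G$. Choose $C_2$ so large that the
negative term in Lemma~\ref{lem:decay} absorbs the term
$O(\delta^2\|Z^\flat\|_g^2)$ in Lemma~\ref{lem:T}. For small $\delta$ we have
$\frac12\E\le\mathcal F\le2\E$, and \eqref{dE} gives
\[
\mathcal F'\lesssim\delta^3\mathcal F+r\mathcal F^{1/2}
\lesssim\delta^3\mathcal F+\delta^{-3}r^2 .
\]
By \eqref{P4} and Gronwall's inequality, $\E\le C\delta^5$ as long as $t\le t_*$
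and \eqref{boot} holds. Since $\E$ is continuous and $C\delta^5<\delta^4$ for small
$\delta$, the bound \eqref{boot} holds up to $t_*$. Lemma~\ref{lem:coer} and
\eqref{P1} now give \eqref{main}.\qed

\section{Conclusions}\label{sec:concl}

Long extensional waves in a layer with slowly varying thickness and an undulating
middle line are governed by the Ostrovsky equation \eqref{Ost}. At this order the
asymmetry of the free surfaces enters only through the mean square curvature
\eqref{gamma}. The KdV equation of \cite{DU} holds for straight and slightly
curved layers, even under flexural perturbations, but fails for undulations on
the scale of the wavelength whose amplitude is comparable with the thickness. In
both cases \eqref{Ost} describes every admissible motion that starts near the
wave, with relative error $O(\varepsilon^{1/2})$, over the distance on which
nonlinearity, dispersion and geometry all act.

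The theorem does not assert the existence of inviscid solutions on that time
scale, although it applies to all that obey the energy inequality and holds
uniformly for the viscous approximations. In case (U) it requires the initial
profile to have zero mass and zero first moment. Pulses of non-zero mass in
undulating layers, random undulations and three-dimensional perturbations remain
to be studied.

\appendix

\section{Proof of Lemma~\ref{lem:phi}}

\emph{Low frequencies in case (U).} Equation \eqref{Ost} reads
\begin{equation}\label{four}
\hat\phi_\xi=\mathfrak m\hat\phi-\tfrac i2\Gamma\omega\,\widehat{\phi^2},\qquad
\mathfrak m=\frac{i\gamma}\omega-\frac{iq^2P^2\omega^3}6-\frac{P'}{2P}.
\end{equation}
The real part of $\mathfrak m$ and $\widehat{\phi^2}$ are bounded, so Duhamel's
formula gives $|\hat\phi|\lesssim|\omega|$. Thus $\pd^{-1}\phi$ and $\phi_\xi$ are
bounded in every $H^k$, and $\pd_\xi\widehat{\phi^2}$ is bounded and rapidly
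decreasing. For small $\omega$, both $1/\mathfrak m$ and its $\xi$-derivative are
$O(|\omega|)$, because $\gamma>0$. One integration by parts in Duhamel's formula
then gives $|\hat\phi|\lesssim\omega^2$. In particular, $\pd^{-2}\phi$ is bounded
in $L^2$.

\smallskip\noindent\emph{Proof of (i) and (ii).} Let $f=\pd_\eta^j\phi$ and
$\varpi=\langle\eta\rangle/\langle\eta/l\rangle$ with $l\ge1$. Uniformly in $l$,
we have $|(\varpi^2)'|\lesssim\varpi$, and the next two derivatives of $\varpi^2$
are bounded. Integration by parts gives
\begin{align*}
\int\varpi^2ff'''&=-\tfrac32\int f\bigl[(\varpi^2)'f''+(\varpi^2)''f'\bigr]
-\tfrac12\int(\varpi^2)'''f^2,\\
\int\varpi^2f\,\pd^{-1}f&=\tfrac12\int\bigl[(\varpi^2)'f
+(\varpi^2)''\pd^{-1}f\bigr]\pd^{-2}f\qquad\text{in case (U)}.
\end{align*}
Both are $O(1+\|\varpi f\|)$. Also
$\|\varpi\,\pd_\eta^j(\phi\phi_\eta)\|\lesssim\sum_{i\le j}\|\varpi\,\pd_\eta^i\phi\|$.
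Gronwall's inequality and the limit $l\to\infty$ prove (i). Hence every
$\pd_\eta^j\phi$ is bounded in $L^1$, and $\hat\phi$ is bounded and rapidly
decreasing. Equation \eqref{four} and its $\xi$-derivative now give (ii).

\smallskip\noindent\emph{Proof of (iii).} In case (U),
\[
\int\varpi(\pd^{-1}f)^2=-\int(\varpi f+\varpi'\pd^{-1}f)\,\pd^{-2}f\lesssim1 .
\]
By \eqref{Ost}, $\langle\eta\rangle^{1/2}f_\xi$ is therefore bounded in $L^2$ in
both cases. From $\sup_\xi f^2\lesssim\int(f^2+|f||f_\xi|)\,d\xi$ we obtain
$\int\langle\eta\rangle^{3/2}\sup_\xi f^2\,d\eta<\infty$, so that
$\sup_\xi|f|\in L^1$. The function
\[
g=e^{-|\eta|}+e^{-|\cdot|}*\sum_{j\le2}\sup_\xi|\pd_\eta^j\phi|
\]
has the required properties, since
$|f(\eta)|\le\int_\eta^{\eta+1}(|f|+|f'|)$.\qed

\section{Proof of Lemma~\ref{lem:n}}

The obstacles are the singularity of $\pd^{-1}$ at $\omega=0$ and the Bragg
reflection at the other points of $\frac12\mathbb Z$. One filter removes both.
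Let $\Pi$ be the Fourier projection in $\eta$ onto
$\{\omega:\dist(2\omega,\mathbb Z)\ge\delta^2\}$, followed by mollification in
$\xi$ on the scale $\delta^2$. Put $\phi_\delta=\Pi(\zeta\phi)$.

Below, $O(\cdot)$ refers to every $H^k(\mathbb R_\eta)$, uniformly in the other
variables. Because $\pd_x=-\pd_\eta+\delta^2\pd_\xi$ on functions of $(\eta,\xi)$,
the mollification ensures that bounds on filtered quantities persist under
differentiation in $x$ and $\tau$.

The removed frequencies have measure $O(\delta^2)$ per unit interval. By
Lemma~\ref{lem:phi}(ii), the function $\phi_\delta-\zeta\phi$, its
$\xi$-derivative and $\gamma\pd^{-1}(\phi_\delta-\zeta\phi)$ are $O(\delta)$.
Hence
\[
\mathcal O[\phi_\delta]=\zeta'\phi+\Gamma(\zeta^2-\zeta)\phi\phi_\eta+O(\delta).
\]
A function that is $O(\delta^k)$ and supported in $|\xi|<\xi_1$ is
$O_*(\delta^k)$. For $0\le t\le t_*$, the two cut-off terms are supported in
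$|\eta|\gtrsim\delta^{-2}$, so they are $O_*(\delta^2)$ by Lemma~\ref{lem:phi}(i).
Thus $\mathcal O[\phi_\delta]=O_*(\delta)$.

Since $\int_{\delta^2}^1\omega^{-2}d\omega\le\delta^{-2}$,
Lemma~\ref{lem:phi}(ii) also gives, for $i\le2$,
\[
\pd^{-j}\pd_\xi^i\phi_\delta=
\begin{cases}
O(1)&\text{if }j=0\text{ in case (S), or }i+j\le2\text{ in case (U)},\\
O(\delta^{-1})&\text{if }j=1\text{ in case (S), or }i+j=3\text{ in case (U)}.
\end{cases}
\]
The last term of \eqref{Rphi}, written for $\phi_\delta$, is therefore
$O(\delta^3)$. In case (S) we take $n=-\phi_\delta$.

In case (U), expand $K^2-2\gamma=\sum_{l\ne0}c_l(\xi)e^{ilx}$, where the $c_l$ and
their derivatives decrease rapidly in $l$. Take the real function
\[
n=-\phi_\delta+n_c,\qquad n_c=\delta^2\sum_{l\ne0}c_l\,e^{ilx}\,n_l(\eta,\xi),
\qquad\hat n_l=\frac{\hat\phi_\delta}{l(l-2\omega)} .
\]
On the support of $\hat\phi_\delta$ we have $|l-2\omega|\ge\delta^2$. The same
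integral shows that $\pd^{-j}\pd_\xi^in_l=O(\delta^{-1})$ for $i\le2$ and
$i+j\le3$, uniformly in $l$. Hence $n_c$, $\pd^{-1}n_c$ and $\pd^{-2}n_c$ are
$O(\delta)$, together with their first slow derivatives.

At fixed $\xi$, the operator $\pd_\tau^2-\pd_x^2$ multiplies
$e^{ilx+i\omega\eta}$ by $l(l-2\omega)$. The contribution of $n_c$ to
$\mathcal R[n]$ is thus $\delta^2(K^2-2\gamma)\pd^{-1}\phi_\delta+O(\delta^3)$. It
cancels the middle term of \eqref{Rphi}. This proves
$\mathcal R[n]=O_*(\delta^3)$, and the bounds above give \eqref{nb}.

Finally, a function $f(\eta,\xi)$ with compact support in $\xi$ satisfies
\[
\int|f(\tau-x,\delta^2x)|^2dx\le\int\sup_\xi|f|^2d\eta
\le2\iint|f||f_\xi|\,d\eta\,d\xi .
\]
Apply this to $\phi_\delta-\zeta\phi$, to $\delta^2\pd^{-1}u$ with $u$ formed from
$\phi_\delta$, and to each harmonic of $n_c$ and of its contribution to $a$. Each
is $O(\delta)$ together with its $\xi$-derivative, which gives the fixed-time
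bounds on $n+\zeta\phi$ and $a-\zeta\phi$. The $O(1)$ bounds follow in the same
way, and the $L^\infty$ bounds follow from Sobolev's inequality in $\eta$.\qed

\end{document}
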